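\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
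\DeclareMathOperator{\adj}{adj}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Oldroyd-B Around Couette Flow]{Large-Data Stability of the 2D Stokes--Oldroyd-B Equations Around Couette Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an inertialess Oldroyd-B fluid on $\T\times\R$, without stress diffusion, near Couette flow at large Weissenberg number $W$. The shear amplifies perturbations of the conformation tensor by a factor $W^2$. Weakly nonlinear theories of viscoelastic shear flows predict a subcritical instability whose threshold decreases as $W$ grows.

We prove that in this setting there is no power-law threshold for regular perturbations. Positive definite data at an arbitrarily large Sobolev distance from the laminar state give global solutions that return to Couette flow, once $W$ is large enough. For any $\delta>0$, the shear stress and the streamwise normal stress may be perturbed by $W^{-\delta}$, which includes initial velocity perturbations of that size. In particular, the basin of attraction contains a ball of conformation tensors whose radius is independent of $W\ge1$.

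The polymer stress behaves as in Knobel's analysis of a magnetic field wound up by Couette flow. The resulting elastic echo is large but reversible, and we control it by an energy estimate for the displacement of the fluid.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This article asks how large a disturbance a strongly sheared viscoelastic fluid can absorb when inertia is negligible. The model is the Stokes--Oldroyd-B system on $\T\times\R$,
\begin{equation}\label{OB}
\p_t\Sigma+\cL_U\Sigma=-\tfrac1W(\Sigma-I),\qquad
-\Delta U+\nabla P=\lambda\dive\Sigma,\qquad \dive U=0,
\end{equation}
where
\[
\cL_U\Sigma=(U\cdot\nabla)\Sigma-(\nabla U)\Sigma-\Sigma(\nabla U)^T,\qquad \lambda=\kappa/W .
\]
The conformation tensor $\Sigma$ is symmetric and positive definite, and $W\ge1$ is the Weissenberg number. The ratio $\kappa>0$ of polymer to solvent viscosity is arbitrary and fixed. Couette flow is the steady state
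\[
U_*=(y,0),\qquad \Sigma_*=\begin{pmatrix}1+2W^2&W\\ W&1\end{pmatrix}.
\]
We write $u=U-U_*$ and $\sigma=\Sigma-\Sigma_*$. The perturbation of the polymer stress is $\lambda\sigma$, and it determines $u$ at each instant.

We are interested in the limit $W\to\infty$. The stress then relaxes at the slow rate $1/W$, and there is no diffusion for the shear to enhance. One expects three kinds of behavior, according to the size of $\sigma_{in}$.

\medskip
\noindent$\diamond$ \emph{Small response.} The perturbation stays small for all times. In general this requires $\sigma_{in}=o(W^{-2})$.

\medskip
\noindent$\diamond$ \emph{Stable transient growth.} The perturbation becomes large, but the solution remains regular and returns to Couette flow.

\medskip
\noindent$\diamond$ \emph{Transition.} The solution does not return to Couette flow.

\medskip
The transition threshold problem is to find the smallest exponent $\gamma_*$ for which data of size $W^{-\gamma_*}$ exclude the third possibility. Morozov and van Saarloos \cite{MvS} predicted a purely elastic subcritical instability of plane Couette flow, with a threshold amplitude that decreases with $W$. We show that for regular perturbations of \eqref{OB} the exponent is zero, and that the second regime extends to large data.

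\subsection{Main results}
The size of the transient growth can be read off from a family of exact solutions, whose linear counterparts are known from \cite{Kup}.

\begin{prop}[Passive stresses]\label{prop:passive}
For $g\in H^{N+2}$, $N\ge2$, the fields
\[
u=0,\qquad \sigma(t,x,y)=e^{-t/W}\,\nabla^\perp\otimes\nabla^\perp\big[g(x-ty,y)\big]
\]
solve \eqref{OB}, and $\|\sigma^{11}(W)\|_{L^2}=e^{-1}W^2\|\p_x^2g\|_{L^2}+O(W\|g\|_{H^2})$.
\end{prop}

Our main result shows that general data, including large ones, grow no more than this.

\begin{thm}[Large-data stability]\label{thm:main}
Let $\kappa>0$ and $0<\delta\le\frac12$. There is $N=N(\kappa,\delta)$ such that for every $R\ge1$ there are $W_0,C>0$ with the following property. Let $W\ge W_0$, and let $\Sigma_{in}=\Sigma_*+\sigma_{in}$ be symmetric with
\begin{equation}\label{data}
\Sigma_{in}\ge R^{-1}I,\qquad \|\sigma_{in}^{22}\|_{H^N}\le R,\qquad
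\|\sigma^{11}_{in}\|_{H^N}+\|\sigma_{in}^{12}\|_{H^N}\le W^{1-\delta}.
\end{equation}
Then the solution of \eqref{OB} is global, and $\sigma\in C([0,\infty);H^N)$. With $\|\cdot\|$ the norm of $L^2\cap L^\infty$, the following holds for all $t\ge0$.

\medskip
\noindent$\bullet$ The conformation tensor relaxes after a transient growth of order at most $W^2$:
\begin{equation}\label{concl1}
W^{-2}\|\sigma^{11}(t)\|+W^{-1}\|\sigma^{12}(t)\|+\|\sigma^{22}(t)\|\le Ce^{-\frac t{2W}}.
\end{equation}

\noindent$\bullet$ The $x$-dependent part of the velocity is damped by mixing:
\begin{equation}\label{concl2}
\la t\ra\|\p_xu^1(t)\|+\la t\ra^2\|\p_xu^2(t)\|\le W^{-\delta}(\log W)^Ce^{-\frac t{2W}}.
\end{equation}
\end{thm}

The $x$-average of the data need not vanish. It can change the local shear rate by an amount of order one, so these flows do not stay close to Couette flow.

\begin{cor}[The threshold exponent is zero]\label{cor:threshold}
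Let $\kappa>0$.
\begin{enumerate}
\item There are $N$ and $\eps_0>0$ such that, for every $W\ge1$, all symmetric data with $\|\sigma_{in}\|_{H^N}\le\eps_0$ give global solutions that converge exponentially to Couette flow.
\item For $0<\delta\le\frac12$ there are $N$ and $W_0$ with the following property. If $W\ge W_0$, every divergence-free field with $\|\nabla u_{in}\|_{H^N}\le\frac\kappa6W^{-\delta}$ is, up to a constant, the initial velocity perturbation of a solution as in Theorem~\ref{thm:main}.
\end{enumerate}
\end{cor}

The order of the radius in (1) is the best possible. Indeed $\Sigma_*^{22}=1$, so a ball whose radius tends to infinity contains tensors that are not positive.

\begin{rem}
The theorem concerns two dimensions, zero Reynolds number, positive solvent viscosity and a domain without walls. The index $N$ is large and is not optimized. The computation in \cite{MvS} treats a Maxwell fluid between walls, and we do not contradict it. We show that shear and polymer stretching alone do not produce a power-law threshold for regular planar disturbances. Rough data and the endpoint $\delta=0$ are not covered.
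\end{rem}

\subsection{Change of Coordinates}\label{sub:coord}
We use two frames. The first follows the mean flow, as in \cite{BM}. Subscripts $=$ and $\neq$ denote the $x$-average and its complement. Let $E=e_1\otimes e_2$ and
\[
\gamma=\p_yU^1_=,\qquad \Theta=\int_0^t\gamma\dd\tau,\qquad
\Psi(t,X,y)=\Big(X+\int_0^y\Theta\dd y',\,y\Big),\qquad S=\nabla\Psi=I+\Theta E.
\]
Define $\tilde\Sigma$ and $\psi$ by $\Sigma\circ\Psi=S\tilde\Sigma S^T$ and $U_{\neq}=\nabla^\perp(\psi\circ\Psi^{-1})$. The Lie derivative commutes with pull-backs, so \eqref{OB} becomes
\begin{equation}\label{OBs}
\begin{gathered}
\p_t\tilde\Sigma+\cL_{\nabla^\perp\psi}\tilde\Sigma=-\tfrac1W(\tilde\Sigma-S^{-1}S^{-T}),\\
\Delta_\Theta^2\psi=\lambda\cD_\Theta\tilde\Sigma_{\neq},\qquad \gamma=1+\kappa-\lambda\Sigma_=^{12}.
\end{gathered}
\end{equation}
Here $\p_y^\Theta=\p_y-\Theta\p_X$, $\Delta_\Theta=\p_X^2+(\p_y^\Theta)^2$, and
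\begin{equation}\label{defD}
\cD_\Theta c=\p_y^\Theta F^1-\p_XF^2,\qquad F=\dive(Sc).
\end{equation}
We write $\Delta_t$ for $\Delta_\Theta$ with $\Theta=t$.

The second frame is Lagrangian. Let $\Phi$ be the flow of $U$, and set
\[
\sF=\nabla\Phi,\qquad \sH=\adj\sF,\qquad \Gamma=\sH(\Sigma\circ\Phi)\sH^T,\qquad \mathsf P=P\circ\Phi .
\]
By Piola's identity, \eqref{OB} reads
\begin{equation}\label{OBL}
\p_t\Gamma=-\tfrac1W(\Gamma-\sH\sH^T),\qquad
\dive\big(\dot\sF\sH\sH^T-\mathsf P\sH^T+\lambda\sF\Gamma\big)=0,\qquad \det\sF=1 .
\end{equation}
The adjugate is linear on $2\times2$ matrices.

\subsection{Literature Overview}
Gorodtsov and Leonov \cite{GL} computed the spectrum of inertialess Couette flow of a Maxwell fluid, and Renardy \cite{Ren} proved its linear stability. The Oldroyd-B spectrum is described in \cite{WRR}. Stable spectra coexist with strong transient growth \cite{Kup,JK}, and the classical energy method fails at arbitrarily small Reynolds number \cite{DES}. The proposed nonlinear transition \cite{MvS} rests on amplitude expansions. We refer to \cite{Rev} for a survey.

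The closest nonlinear stability results that we know are those of Guillop\'e and Saut \cite{GS}, for one-dimensional perturbations, and of Binns and Wynn \cite{BW}, whose entropy method requires restrictions on the parameters that exclude large $W$. Near rest, global regular solutions are known for small data \cite{CM,CS}. For large planar data they are known if stress diffusion is added \cite{CK,WZZ}. We are not aware of an earlier estimate of the basin of attraction for \eqref{OB} as $W\to\infty$. For Newtonian fluids, the known Sobolev stability theorems require data of size $\mathrm{Re}^{-1/3}$ in two dimensions \cite{MZ}, and smaller data in three \cite{BGM}.

A close analogue is Knobel's work \cite{Kno} on MHD near Couette flow. There the growth of the $z$-averaged magnetic field is carried by a potential that is passive to leading order. Stability is decided by the loop in which this potential forces the velocity, which then displaces the potential. The members of the loop are weighted with different powers of the small parameter, so that they may grow while the gain of the loop stays small. The leading nonlinear effects are extracted by expanding around the passive solution.

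Since $\Sigma$ is transported like $B\otimes B$ for a magnetic field $B$ \cite{OP}, a similar loop appears in \eqref{OB}. We iterate it in Section~\ref{sec:app}. The energy estimates of \cite{Kno} rely on diffusion, which is absent here, and ours are given in Section~\ref{sec:lag}. Combining a high-order approximate solution with a rough stability estimate goes back to Grenier \cite{Gre}. Lagrangian variables were used for non-resistive MHD in \cite{LXZ}.

\subsection{Notations and Conventions}
We set $(\nabla U)^{ij}=\p_jU^i$, $(\dive\Sigma)^i=\p_j\Sigma^{ij}$ and $\nabla^\perp=(-\p_y,\p_x)$. The Stokes problem is solved with $\nabla u,P\in L^2$, $u^2_==0$ and $u^1_=(t,0)=0$. Then $\nabla u$ and $P$ are Fourier multipliers of order zero applied to $\lambda\sigma$. Throughout,
\[
s=t/W,\qquad \eps=W^{-\delta}\ge W^{-1/2},\qquad D=\operatorname{diag}(W,1),\qquad A^\flat=D^{-1}AD^{-1}.
\]
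Note that $\Sigma_*^\flat\ge\frac13I$.

Constants in $\lesssim$ may depend on all fixed parameters, but not on $W$ or $t$. The symbol $\lessapprox$ allows in addition a fixed power of $\log W$. The letters $C_0$ and $\ell$ denote \emph{absolute} constants, which may increase from line to line. Bounds by $W^{C_0}$ are understood for $W$ large, so that they absorb constants and logarithms. We write $C^n_b$ for the functions with bounded derivatives up to order $n$.

\section{Effects and Heuristics}
\subsection{Passive stresses and Proof of Proposition \ref{prop:passive}}
With $S=I+tE$, the tensor in the proposition is $e^{-s}S(\nabla^\perp\otimes\nabla^\perp g)S^T$ evaluated at $(x-ty,y)$. It therefore solves $\p_t\sigma+\cL_{U_*}\sigma=-\sigma/W$. It is divergence-free, so it drives no flow. Its first entry is $e^{-s}(\p_y-t\p_X)^2g$, which gives the stated growth. \qed

\subsection{Heuristics on the echo}\label{sub:heu}
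This subsection is not used in the proofs. As in \cite{Kno}, we test a high-frequency perturbation $\pp_{hi}$ against a low-frequency passive state $\pp_{low}$. Let $\pp_{hi}$ be a perturbation of $\tilde\Sigma^{22}$ at frequency $(k,\eta)$, with $k\approx1$ and $\eta\approx W$.

Near the critical time $\eta/k$, the force of $\pp_{hi}$ is balanced by the tension $\Sigma^{11}\approx W^2$ of the stretched polymers. For the stream function $\chi=\int\psi\dd t$ of the displacement, this balance gives
\[
|\chi|\approx\frac{|t-\eta/k|}{\la t-\eta/k\ra^2}\,|\pp_{hi}| .
\]
The displacement $\p_y\chi$ acts on $\pp_{low}$ and creates an echo of size $W|\pp_{low}||\pp_{hi}|$. Iterating this bound would suggest a threshold $W^{-1}$.

However, $\chi$ decays again after the critical time. The tension pulls the fluid back and the echo is undone. We therefore treat smooth perturbations by iterating the loop, and we measure all remaining errors by the displacement they cause.

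\section{Main Propositions and Energies}\label{sec:main}
We first recall the standard local theory, cf.\ \cite{CS}. For $\sF$ near $I$, the Stokes problem in \eqref{OBL} is solved by a Neumann series. This turns \eqref{OBL} into an ordinary differential equation in $H^n$, $n\ge2$, and gives a unique local solution $\sigma\in C_tH^n$. Moser's inequalities give $\frac{\mathrm d}{\mathrm dt}\|\sigma\|_{H^n}\le C(W,n)(1+\|\sigma\|_{H^2})\|\sigma\|_{H^n}$. Thus the solution continues as long as $\|\sigma\|_{H^2}$ is bounded. Positivity is preserved by the first equation in \eqref{OBL}.

We divide time at
\[
T=KW\log W,
\]
where $K\ge1$ will be an absolute constant. The first proposition describes the dynamics up to time $T$.

\begin{prop}[Approximate solution]\label{prop:app}
Given $K,M\ge1$, there is $N=N(K,M,\delta)$ such that the following holds under \eqref{data}, for $W$ large. There are fields $(\bar U,\bar P,\bar\Sigma)$ on $[0,T]$ with $\dive\bar U=0$ and $\bar\Sigma(0)=\Sigma_{in}$ such that
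\[
\p_t\bar\Sigma+\cL_{\bar U}\bar\Sigma+\tfrac1W(\bar\Sigma-I)=r_1,\qquad
\dive(\nabla\bar U-\bar PI+\lambda\bar\Sigma)=\dive r_2 .
\]
Let $\bar\Phi$ be the flow of $\bar U$ and let $B=\nabla\bar U$. Then $B-E$, $\bar P$ and $\bar\Sigma-\Sigma_*$ belong to $C_tH^2$, and:
\begin{itemize}
\item[(a)] $\|(r_1,r_2)\circ\bar\Phi\|_{H^2}\le W^{-M}$ and $\|\nabla\bar\Phi\|_{C^2_b}+\|(B,\bar P,\bar\Sigma)\circ\bar\Phi\|_{C^2_b}\le W^{C_0}$.
\item[(b)] $\|(\bar\Sigma-\Sigma_*)^\flat\circ\bar\Phi\|_{H^2}\lesssim e^{-3s/4}$.
\item[(c)] $\la t\ra\|B^{11}\|_{L^2\cap L^\infty}+\la t\ra^2\|B^{21}\|_{L^2\cap L^\infty}\lessapprox\eps e^{-s}$, and
\[
\int_0^T\|B^{11}\|_{L^\infty}+W\|B^{21}\|_{L^\infty}\dd t\le1 .
\]
\item[(d)] $\bar\Sigma^\flat\ge\theta I$ and $|B|+|\bar P|\le\theta^{-1}$ for some $\theta>0$ independent of $W$. For $s\ge s_0$, where $s_0$ is independent of $W$, one can take $\theta=\frac14$.
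\end{itemize}
\end{prop}

The second proposition says that errors grow by at most a fixed power of $W$.

\begin{prop}[Error estimate]\label{prop:err}
There is $p=p(\kappa,K)$, independent of $M$ and $R$, such that for $M\ge2p$ and $W$ large the solution of \eqref{OB} exists on $[0,T]$ and satisfies
\[
\|\nabla\Phi-\nabla\bar\Phi\|_{H^2}+\|\nabla U\circ\Phi-B\circ\bar\Phi\|_{H^2}+\|\Sigma\circ\Phi-\bar\Sigma\circ\bar\Phi\|_{H^2}\le W^{p-M}.
\]
\end{prop}

After time $T$ the perturbation is so small that a crude estimate suffices.

\begin{prop}[Late times]\label{prop:late}
There are $c,C>0$, depending only on $\kappa$, such that for $W\ge1$ and $\|\sigma_{in}\|_{H^2}\le cW^{-37}$ the solution is global and
\[
\|\sigma(t)\|_{H^2}\le CW^{20}e^{-2s/3}\|\sigma_{in}\|_{H^2}.
\]
\end{prop}

These propositions are proved in Sections \ref{sec:app}, \ref{sec:lag} and \ref{sec:late}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
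Given $K$, take $p$ from Proposition~\ref{prop:err}, set $M=2p+K+20$, and take $N$ from Proposition~\ref{prop:app}. On $[0,T]$ the error in Proposition~\ref{prop:err} is at most $W^{-K-20}\le W^{-20}e^{-s}$. Area-preserving maps do not change the norm of $L^2\cap L^\infty$. Hence (b) and (c) give \eqref{concl1} and \eqref{concl2} on $[0,T]$.

By (a) and Proposition~\ref{prop:err}, composition with $\Phi^{-1}$ has norm at most $W^{C_0}$ on $H^2$. So (b) yields
\[
\|\sigma(T)\|_{H^2}\le W^{C_1-3K/4}
\]
with an absolute constant $C_1$. Fix $K=12(C_1+40)$. Then Proposition~\ref{prop:late} applies from time $T$, and for $t\ge T$
\[
\|\sigma(t)\|_{H^2}\lesssim W^{20+C_1-3K/4+2K/3}e^{-2s/3}=W^{-20}e^{-2s/3}.
\]
Since $\|\nabla u\|_{H^2}\lesssim\lambda\|\sigma\|_{H^2}$, both estimates follow for $t\ge T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
For (1), take $\eps_0$ so small that $\Sigma_{in}\ge\frac14I$. Apply Theorem~\ref{thm:main} with $R=4$ and $\delta=\frac12$ if $W\ge W_0$. For $W\le W_0$, decrease $\eps_0$ and apply Proposition~\ref{prop:late}.

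For (2), let $\lambda\sigma_{in}=2(\p_yu_{in}^2)I-\nabla u_{in}-(\nabla u_{in})^T$. This stress drives the velocity $u_{in}$, with pressure $2\p_yu_{in}^2$. It has $\sigma_{in}^{22}=0$, and it satisfies \eqref{data} with $R=4$ for $W$ large.
\end{proof}

\section{The Approximate Solution}\label{sec:app}
In this section $0\le t\le T$, so that $\la t\ra\lessapprox W$. Sobolev indices satisfy $2\le n\le N-\ell$. Each estimate may lose $\ell$ derivatives. We use the norms
\[
\|f\|_{V^n}=\|f(0)\|_{H^n}+\int_0^T\|\p_tf\|_{H^n}\dd t,\qquad
\|f\|_{V_*^n}=\|f\|_{V^n}+W\int_0^T\frac{\|f\|_{H^n}}{\la t\ra^2}\dd t .
\]
A family of operators $A(t)$ belongs to the class $\cO(\mu(t))$ if
\[
\|A(t)\|_{H^{n+\ell}\to H^n}+\la t\ra\|\p_tA(t)\|_{H^{n+\ell}\to H^n}\lessapprox\mu(t).
\]
The weights multiply under composition. Since $\int_0^T\la t\ra^{-1}\dd t\lessapprox1$, an operator in $\cO(\mu)$ with constant $\mu$ maps $V^{n+\ell}$ to $V^n$ with norm $\lessapprox\mu$.

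\subsection{The $x$-average}
Given a symmetric source $\sn(t,y)$, let $q$ solve
\begin{equation}\label{mean}
\p_tq=\tfrac1W\big(\gamma(Eq+qE^T)-q+D^{-2}\big)+\sn,\qquad \gamma=1+\kappa(1-q^{12}),\qquad q(0)=(\Sigma_{in})_=^\flat .
\end{equation}
This is the equation for $\Sigma_=^\flat$, with $\sn$ in place of the contribution of the nonzero modes. Define $\Theta$ and $S$ from $\gamma$ as in Section~\ref{sub:coord}, and let $Q=S^{-1}DqDS^{-T}$. Then
\begin{equation}\label{eqQ}
\p_tQ+\tfrac1W(Q-S^{-1}S^{-T})=S^{-1}D\sn DS^{-T}.
\end{equation}
The subscript $0$ refers to $\sn=0$. We put $\rho=\Theta_0/t$ and $|\sn|_n=\int_0^Te^s\|\sn\|_{H^n}\dd t$.

\begin{lemma}\label{lem:mean}
Let $|\sn|_n,|\sn'|_n\lessapprox\eps$, and let primes refer to the source $\sn'$. For $W$ large:
\begin{itemize}
\item[(i)] $\|q-\Sigma_*^\flat\|_{H^n}\lesssim\la s\ra^2e^{-s}$, $\ \Theta\approx t$, and $\|Q^\flat\|_{C_b^{n-1}}\lessapprox1$.
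\item[(ii)] $\|q-q'\|_{H^n}+\la t\ra^{-1}\|\Theta-\Theta'\|_{H^n}+\|(Q-Q')^\flat\|_{H^n}\lessapprox|\sn-\sn'|_n$.
\item[(iii)] $\rho\approx1$, $\ \|\rho-1\|_{H^n}\lesssim\min(1,\eps+s)$, and $\|\p_t\rho\|_{H^n}\lesssim W^{-1}$.
\item[(iv)] $Q_0^{11}\gtrsim W^2$ and $\|\p_yQ_0^{11}\|_{C^n_b}\lessapprox W\la t\ra$. If $t\le\sqrt W$, then $\|Q_0^{11}-2W^2\|_{C^n_b}\lesssim\eps W^2$.
\end{itemize}
\end{lemma}

\begin{proof}
With $q_*^{11}=2+W^{-2}$, the system \eqref{mean} is the triangular sequence of linear equations
\begin{align*}
\p_t(q^{22}-1)&=-\tfrac1W(q^{22}-1)+\sn^{22},\\
\p_t(\gamma-1)&=-\tfrac1W(1+\kappa q^{22})(\gamma-1)-\lambda(q^{22}-1)-\kappa\sn^{12},\\
\p_t(q^{11}-q_*^{11})&=-\tfrac1W(q^{11}-q^{11}_*)+\tfrac2W(\gamma q^{12}-1)+\sn^{11}.
\end{align*}
The first equation gives $\|q^{22}-1\|_{H^n}\lesssim e^{-s}$ and $q^{22}\ge R^{-1}-o(1)>0$. The propagator of the second, between the rescaled times $s'$ and $s$, therefore has norm $\lesssim e^{s'-s}$ on $H^n$. Duhamel's formula, applied to the three equations in turn, gives the first bound in (i). Applied to differences, it gives the bound on $q-q'$. The remaining bounds on $Q$, and the bound on $\Theta-\Theta'$, follow from $\Theta=\int\gamma$ and
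\begin{equation}\label{Sscaled}
q=(I+W^{-1}\Theta E)\,Q^\flat\,(I+W^{-1}\Theta E)^T .
\end{equation}

Now let $\sn=0$. We have $\|\gamma_0(0)-1\|_{H^n}\lesssim\eps$ and $\|\p_t\gamma_0\|_{H^n}\lesssim W^{-1}$. Moreover $W\p_t\gamma_0=1+\kappa-(1+\kappa q_0^{22})\gamma_0$ is positive when $\gamma_0$ is small, so $\gamma_0\approx1$. By (ii), also $\gamma\approx1$ and $\Theta\approx t$. Part (iii) follows, using $\p_t\rho=t^{-2}\int_0^t\tau\,\p_\tau\gamma_0\dd\tau$. Finally, \eqref{eqQ} gives
\begin{equation}\label{Q0}
Q_0=e^{-s}(\Sigma_{in})_=+\int_0^se^{s'-s}
\begin{pmatrix}1+\Theta_0^2&-\Theta_0\\-\Theta_0&1\end{pmatrix}(Ws')\dd s' .
\end{equation}
Together with \eqref{data} and $\Theta_0\approx t$, this proves (iv).
\end{proof}

\subsection{Adapted unknowns}
On functions with zero average in $X$, let
\[
\cJ=\rho^{-2}\Delta_t^{-1}.
\]
By Lemma~\ref{lem:symb}, $\cJ\in\cO(\la t\ra^{-2})$. By Lemma~\ref{lem:mean}, $\Delta_\Theta,\cD_\Theta\in\cO(\la t\ra^2)$ and $\rho-1\in\cO(\eps\la t\ra)$. Hence $[\Delta_t,\rho^{\pm2}]$ and
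\[
\Delta_{\Theta_0}-\rho^2\Delta_t=(1-\rho^2)\Delta-2t\rho(1-\rho)\p_X\p_y-t(\p_y\rho)\p_X
\]
belong to $\cO(\eps\la t\ra^2)$. It follows that
\begin{equation}\label{param}
\cJ\Delta_{\Theta_0}-I\in\cO(\eps),\qquad \Delta_{\Theta_0}\cJ-I\in\cO(\eps).
\end{equation}

Our unknown is $\bx=(\pp,Y,\sn)$. The symmetric tensor $\pp$ is the passive stress, and the scalar $Y$ is a rescaled vorticity. Both have zero average in $X$. From $\bx$ we define $\Theta,S,Q$ as above, and
\begin{equation}\label{ansatz}
\phi=\lambda\cJ Y,\qquad \sa=-\int_0^t\cL_{\nabla^\perp\phi}Q\dd\tau,\qquad
\psi=e^{-s}\phi,\qquad \tilde\Sigma=Q+e^{-s}(\pp+\sa).
\end{equation}
The tensor $\sa$ is the elastic response of the mean stress. Set
\[
\cN(\bx)=-e^{-s}\cL_{\nabla^\perp\phi}(\pp+\sa),\qquad
\cS(\bx)=\cJ\big(\lambda^{-1}\Delta_\Theta^2\phi-\cD_\Theta(\pp+\sa)\big).
\]
By \eqref{eqQ}, the system \eqref{OBs} reduces to
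\begin{equation}\label{reduced}
\p_t\pp=\cN_{\neq},\qquad \sn=e^{-s}(S\cN_=S^T)^\flat,\qquad \cS=0,
\end{equation}
with $\pp(0)=(\sigma_{in})_{\neq}$. We give the three unknowns different weights:
\[
\|\bx\|_n=\frac1{\eps W}\big(\|\pp\|_{V^n}+\|Y\|_{V_*^n}\big)+\frac1\eps|\sn|_n .
\]
The definitions and Lemma~\ref{lem:mean} give
\begin{equation}\label{phia}
W^2\int_0^T\|\phi\|_{H^n}\dd t+W\la t\ra^2\|\phi(t)\|_{H^n}+\|\sa\|_{V^n}\lessapprox\|Y\|_{V_*^{n+\ell}} .
\end{equation}

\subsection{The elastic response}
Let $\beta=\lambda Q_0^{11}\rho^{-2}$. Then $\beta\gtrsim W$ and $\|\beta\|_{C^n_b}\lessapprox W$. The polymer tension acts on $Y$ through the operator $\beta\p_X^2\Delta_t^{-1}$. We replace it by an operator that can be integrated explicitly:
\[
\cA(t)=\begin{cases}2\kappa W\,\p_X^2\Delta_t^{-1},& t\le\sqrt W,\\ \beta\,t^{-2},&t>\sqrt W.\end{cases}
\]
Use Lemma~\ref{lem:mean}(iii),(iv) in the first range and Lemma~\ref{lem:symb} in the second. This gives
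\begin{equation}\label{freeze}
\|\beta\p_X^2\Delta_t^{-1}-\cA\|_{H^{n+\ell}\to H^n}\lessapprox\eps W\la t\ra^{-2}.
\end{equation}

\begin{lemma}\label{lem:solver}
The solution $Y=\mathcal Mh$ of $Y+\int_0^t\cA Y\dd\tau=h$ satisfies $\|Y\|_{V_*^n}\lessapprox\|h\|_{V^{n+\ell}}$.
\end{lemma}

\begin{proof}
Let $\mathcal U(t,r)$ be the propagator of $\p_t+\cA$, and let $\varsigma=\varsigma(t,r)=W\int_r^t\la\tau\ra^{-2}\dd\tau$.

For $r\le t\le\sqrt W$, the propagator is a Fourier multiplier. By Lemma~\ref{lem:symb} its symbol is at most $e^{-\kappa\varsigma/\la\eta\ra^2}\lesssim\la\eta\ra^4\la\varsigma\ra^{-2}$. For $\sqrt W\le r\le t$, it is multiplication by $\exp(-\int_r^t\beta\tau^{-2}\dd\tau)$, whose $C^n_b$ norm is $\lessapprox\la\varsigma\ra^ne^{-c\varsigma}$. Composing the two, we find for all $r\le t$
\[
\|\mathcal U(t,r)\|_{H^{n+4}\to H^n}\lessapprox\la\varsigma\ra^{-2}.
\]
We have $Y(t)=\mathcal U(t,0)h(0)+\int_0^t\mathcal U(t,r)\p_rh\dd r$, and $\int_r^TW\la t\ra^{-2}\la\varsigma\ra^{-2}\dd t\le\frac\pi2$. Therefore
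\[
W\int_0^T\la t\ra^{-2}\|Y\|_{H^n}\dd t\lessapprox\|h\|_{V^{n+4}}.
\]
The bound in $V^n$ follows from $\p_tY=\p_th-\cA Y$, since $\|\cA\|_{H^{n+2}\to H^n}\lessapprox W\la t\ra^{-2}$.
\end{proof}

The next lemma shows that $\cA$ captures the Stokes equation up to a relative error $\eps$.

\begin{lemma}\label{lem:rem}
Define $\cR$ by
\[
\cS(\bx)=Y+\int_0^t\cA Y\dd\tau-\cJ\cD_{\Theta_0}\pp+\cR(\bx).
\]
Then $\cR(0)=0$. If $\|\bx\|_{n+\ell},\|\bx'\|_{n+\ell}\lessapprox1$, then
\[
\|\cR(\bx)-\cR(\bx')\|_{V^n}\lessapprox\eps^2W\|\bx-\bx'\|_{n+\ell}.
\]
\end{lemma}

\begin{proof}
\textbf{The case $\sn=0$.} Here $\cR$ is linear in $Y$ and independent of $\pp$. We omit the subscript $0$ and denote derivatives by subscripts. The definition of $\sa$ reads
\begin{equation}\label{acomp}
\begin{aligned}
\p_t\sa^{11}&=-2Q^{11}\phi_{Xy}-Q^{11}_y\phi_X-2Q^{12}\phi_{yy},\\
\p_t\sa^{12}&=Q^{11}\phi_{XX}-Q^{12}_y\phi_X-Q^{22}\phi_{yy},\\
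\p_t\sa^{22}&=2Q^{12}\phi_{XX}+2Q^{22}\phi_{Xy}-Q^{22}_y\phi_X .
\end{aligned}
\end{equation}
Let
\[
Z=\int_0^tQ^{11}\phi_{XX}\dd\tau=\int_0^t\beta\p_X^2\Delta_\tau^{-1}Y\dd\tau,\qquad
\mathsf b=\int_0^tQ^{11}_y\phi_X\dd\tau .
\]
Then
\[
\sa=\mathsf m+\mathsf b\,e_1\otimes e_1+\sa',\qquad
\mathsf m=\begin{pmatrix}-2\p_X^{-1}\p_yZ&Z\\Z&0\end{pmatrix},
\]
where $\sa'$ collects the terms with $Q^{12}$ and $Q^{22}$. These coefficients are $\lessapprox W$, so \eqref{phia} gives $\|\sa'\|_{V^n}\lessapprox W^{-1}\|Y\|_{V^{n+\ell}_*}$. Lemma~\ref{lem:mean}(iv) and Fubini's theorem give
\[
\|\la t\ra^{-1}\mathsf b\|_{V^n}\lessapprox W\int_0^T\|\phi\|_{H^{n+1}}\dd t\lessapprox W^{-1}\|Y\|_{V_*^{n+\ell}} .
\]
This suffices, because $\cD_\Theta(\mathsf b\,e_1\otimes e_1)=\p_y^\Theta\p_X\mathsf b$ and $\la t\ra\cJ\p_y^\Theta\p_X\in\cO(1)$.

For the main part, $\dive(S\mathsf m)=(-\p_y^\Theta Z,\p_XZ)$, and hence $\cD_\Theta\mathsf m=-\Delta_\Theta Z$. We obtain
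\begin{align*}
\cR={}&(\cJ\Delta_\Theta^2\cJ-I)Y+(\cJ\Delta_\Theta-I)Z+\int_0^t(\beta\p_X^2\Delta_\tau^{-1}-\cA)Y\dd\tau\\
&-\cJ\p_y^\Theta\p_X\mathsf b-\cJ\cD_\Theta\sa' .
\end{align*}
By \eqref{param}, \eqref{freeze} and $\|Z\|_{V^n}\lessapprox\|Y\|_{V_*^{n+\ell}}$, we conclude that
\[
\|\cR\|_{V^n}\lessapprox\eps\|Y\|_{V_*^{n+\ell}}\le\eps^2W\|\bx\|_{n+\ell}.
\]

\textbf{Dependence on $\sn$.} We have $\cR(\pp,Y,\sn)-\cR(\pp,Y,0)=\cS(\pp,Y,\sn)-\cS(\pp,Y,0)$. This is linear in $(\pp,Y)$. It is a polynomial without constant term in $\Theta-\Theta_0$, $Q-Q_0$ and their $y$-derivatives. By Lemma~\ref{lem:mean}(ii), $\Theta-\Theta'\in\cO(\la t\ra|\sn-\sn'|_{n+\ell})$. Hence $\cJ\Delta_\Theta^2\cJ$ and $\cJ\cD_\Theta$ belong to $\cO(1)$, and their differences belong to $\cO(|\sn-\sn'|_{n+\ell})$.

The tensor $Q$ enters only through $\p_t\sa$. Replacing it by $Q'$ changes $\sa$ in $V^n$ by $\lessapprox|\sn-\sn'|_{n+\ell}\|Y\|_{V_*^{n+\ell}}$. Since $(\pp,Y)$ carries the weight $\eps W$ and $\sn$ carries the weight $\eps$, the claim follows.
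\end{proof}

\subsection{Iteration of the loop}
Define $\bx^+=(\pp^+,Y^+,\sn^+)$ by
\begin{gather*}
\pp^+=(\sigma_{in})_{\neq}+\int_0^t\cN(\bx)_{\neq}\dd\tau,\qquad
\sn^+=e^{-s}\big(S\cN(\bx)_=S^T\big)^\flat,\\
Y^+=\mathcal M\big(\cJ\cD_{\Theta_0}\pp^+-\cR(\bx)\big).
\end{gather*}
Suppose that $\|\bx\|_{n+\ell},\|\bx'\|_{n+\ell}\lessapprox1$. The term $\cN$ is bilinear in $\phi$ and $\pp+\sa$. By \eqref{phia}, these have size $\eps/W$ in $L^1_t$ and $\eps W$ in $L^\infty_t$, respectively. Thus
\begin{equation}\label{Nbound}
\int_0^T\|\cN(\bx)\|_{H^n}\dd t\lessapprox\eps^2,\qquad
\int_0^T\|\cN(\bx)-\cN(\bx')\|_{H^n}\dd t\lessapprox\eps^2\|\bx-\bx'\|_{n+\ell}.
\end{equation}
The same bounds hold for $(S\cN_=S^T)^\flat$, since $D^{-1}SD=I+W^{-1}\Theta E$ is $\lessapprox1$ and is Lipschitz in $\sn$. Moreover $\|\sigma_{in}\|_{H^N}\lesssim\eps W$. Lemmas \ref{lem:solver} and \ref{lem:rem} now give
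\[
\|\bx^+\|_n\lessapprox1,\qquad \|\bx^+-(\bx')^+\|_n\lessapprox\eps\|\bx-\bx'\|_{n+\ell}.
\]
From here on $\ell$ is fixed. Let $\bx_0=0$ and $\bx_{j+1}=\bx_j^+$. For every fixed $J$ and $N\ge(J+3)\ell+10$, induction yields
\begin{equation}\label{iter}
\|\bx_{J}\|_{\ell+10}+\|\bx_{J+1}\|_{\ell+10}\lessapprox1,\qquad \|\bx_{J+1}-\bx_J\|_{\ell+10}\lessapprox\eps^J .
\end{equation}
Only finitely many steps are taken, so the powers of $\log W$ remain fixed.

\subsection{Proof of Proposition \ref{prop:app}}
Take $\bx=\bx_{J+1}$, with $\tilde\Sigma$ and $\psi$ given by \eqref{ansatz} and $\Psi$ as in Section~\ref{sub:coord}. Define
\[
\bar U=e_1\int_0^y\gamma\dd y'+\nabla^\perp(\psi\circ\Psi^{-1}),\qquad \bar\Sigma\circ\Psi=S\tilde\Sigma S^T .
\]
By \eqref{phia},
\begin{equation}\label{psi}
\|\psi\|_{H^8}\lessapprox\eps\la t\ra^{-2}e^{-s},\qquad \int_0^T\|\psi\|_{H^8}\dd t\lessapprox\frac\eps W .
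\end{equation}
We have $\bar\Phi=\Psi\circ\Xi$, where $\Xi$ is the flow of $\nabla^\perp\psi$. By \eqref{psi}, $\|\nabla\Xi-I\|_{C^2_b}=o(1)$. So it suffices to estimate all quantities in the variables $(X,y)$.

\textbf{Residuals and pressure.} The defect in the first equation of \eqref{reduced} is $\cN(\bx_J)_{\neq}-\cN(\bx_{J+1})_{\neq}$. The defect in the second is the corresponding difference of the values of $\sn^+$, and $\cS(\bx)=\cR(\bx_{J+1})-\cR(\bx_J)$. By \eqref{phia} and \eqref{iter}, all three are at most $W^{C_0}\eps^J$ in $L^\infty_tH^6$. This bounds $r_1$.

Next let
\[
\cF=(\Delta\bar U+\lambda\dive\bar\Sigma)_{\neq}\circ\Psi
=e^{-s}\Big((-\p_y^\Theta,\p_X)\Delta_\Theta\phi+\lambda\dive\big(S(\pp+\sa)\big)\Big),
\]
and put
\[
r=\p_X\cF^2-\p_y^\Theta\cF^1=\lambda e^{-s}\cJ^{-1}\cS,\qquad
\bar P\circ\Psi=\lambda(q^{22}-1)+\p_X^{-1}\cF^1 .
\]
The $x$-average of the momentum equation holds exactly. The full equation holds with $r_2\circ\Psi=(\p_X^{-2}r)\,e_2\otimes e_1$. Choosing $J$ with $\delta J\ge M+C_0$ gives the first part of (a). The second part holds because each field is a product of boundedly many factors of size $\lessapprox W^2$.

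We also need a sharper bound on the pressure. We have $\|\cF^1\|_{H^4}\lessapprox\eps\la t\ra$ and $\|\cF^2\|_{H^4}\lessapprox\eps$. The identity
\[
\Theta\cF^1=\p_y\p_X^{-1}\cF^1-\cF^2+\p_X^{-1}r
\]
and $\Theta\approx t$ improve the first bound to $\|\cF^1\|_{L^\infty}\lessapprox\eps$. Hence $\|\bar P\|_{L^\infty}\lessapprox\eps$.

\textbf{Velocity.} In the variables $(X,y)$,
\[
B^{11}=-B^{22}=-\p_X\p_y^\Theta\psi,\qquad B^{21}=\p_X^2\psi,\qquad B^{12}=\gamma-(\p_y^\Theta)^2\psi .
\]
So \eqref{psi} gives (c), the integral being $\lessapprox\eps$. It also gives $B=\gamma E+o(1)$. With Lemma~\ref{lem:mean}(i), this proves the bounds on $B$ and $\bar P$ in (d).

\textbf{Conformation tensor.} The equation for $\sa^{22}$ in \eqref{acomp} holds for any $\sn$ and does not contain $Q^{11}$. Thus $\|\sa^{22}\|_{H^4}\lessapprox\eps$. Together with \eqref{phia} and \eqref{Nbound}, this gives
\[
\big\|\big(\pp+\sa-(\sigma_{in})_{\neq}\big)^\flat\big\|_{H^4}\lessapprox\eps .
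\]
In particular $\|(\pp+\sa)^\flat\|_{H^4}\lesssim1$. By Lemma~\ref{lem:mean}(i) and \eqref{Sscaled}, we get
\[
\|(\bar\Sigma-\Sigma_*)^\flat\circ\Psi\|_{H^4}\lesssim\la s\ra^2e^{-s}.
\]
This proves (b). It also gives $\bar\Sigma^\flat\ge\frac14I$ for $s\ge s_0$.

For $s\le s_0$, Lemma~\ref{lem:mean}(ii) and \eqref{Q0} give $\tilde\Sigma^\flat\ge e^{-s}\Sigma_{in}^\flat-o(1)I$. By \eqref{data}, $\det\Sigma_{in}^\flat\ge R^{-1}W^{-2}\Sigma_{in}^{11}\ge R^{-1}$ and $\tr\Sigma_{in}^\flat\lesssim R$. So $\Sigma_{in}^\flat$ is uniformly positive. The matrix $D^{-1}SD$ and its inverse are bounded for $s\le s_0$, and (d) follows. \qed

\section{Lagrangian Energy Estimates}\label{sec:lag}
We now prove Proposition~\ref{prop:err}. Bars denote the Lagrangian variables of the approximate solution. We also write $B,\bar P,\bar\Sigma$ for the compositions of these fields with $\bar\Phi$, so that $\dot{\bar\sF}=B\bar\sF$. Let
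\[
\zeta=\Phi-\bar\Phi,\qquad \mathsf d=\Gamma-\bar\Gamma,\qquad \pi=\mathsf P-\bar P,\qquad \mathsf h=\adj\nabla\zeta .
\]
Subtracting the two copies of \eqref{OBL} gives
\begin{equation}\label{lin}
\begin{gathered}
\p_t\mathsf d+\tfrac1W\big(\mathsf d-\mathsf h\bar\sH^T-\bar\sH\mathsf h^T\big)=f_1,\\
\dive\Big(\nabla\dot\zeta\,\bar\sH\bar\sH^T+\dot{\bar\sF}(\mathsf h\bar\sH^T+\bar\sH\mathsf h^T)-\pi\bar\sH^T-\bar P\mathsf h^T+\lambda\nabla\zeta\,\bar\Gamma+\lambda\bar\sF\mathsf d\Big)=\dive f_2,\\
\tr(\nabla\zeta\,\bar\sH)=f_3,
\end{gathered}
\end{equation}
with $\zeta=0$ and $\mathsf d=0$ at $t=0$. Here $f_3=-\det\nabla\zeta$. The sources $f_1$ and $f_2$ consist of the residuals and of polynomials of order at least two in $(\nabla\zeta,\nabla\dot\zeta,\mathsf d,\pi)$. For $j\le2$, set
\[
\mathcal X_j(t)=\sup_{[0,t]}\|(\nabla\zeta,\nabla\dot\zeta,\mathsf d,\pi)\|_{H^j},\qquad
\mathcal Y_j(t)=\sup_{[0,t]}\|(f_1,f_2,f_3,\dot f_3)\|_{H^j}.
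\]

\begin{lemma}\label{lem:lin}
There is $p_1=p_1(\kappa,K)$ such that, for $W$ large, every solution of \eqref{lin} with zero initial data and arbitrary sources satisfies $\mathcal X_2(t)\le W^{p_1}\mathcal Y_2(t)$ for $t\le T$.
\end{lemma}

\begin{proof}
In this proof $\|\cdot\|$ is the $L^2$ norm, and $C$ is an absolute constant. Let
\[
L=\nabla\zeta\,\bar\sH,\qquad L^\sharp=\adj L,\qquad d=\bar\sF\mathsf d\bar\sF^T,\qquad m=Wd^\flat .
\]
Then $\mathsf h=\bar\sH L^\sharp$ and $\nabla\dot\zeta\,\bar\sH=\dot L+LB$. The last two equations in \eqref{lin} become $\dive(\mathsf T\bar\sH^T)=0$ and $\tr L=f_3$, where
\[
\mathsf T=\dot L+LB+B(L^\sharp+L^{\sharp T})-\pi I-\bar PL^{\sharp T}+\lambda L\bar\Sigma+\lambda d-f_2\bar\sF^T .
\]
We use the energy
\[
\cE=\|L\|^2+\|m\|^2 .
\]

\textbf{Bound on $\pi$ and $\nabla\dot\zeta$.} After composition with $\bar\Phi^{-1}$, the equation $\dive\mathsf T=0$ is a constant-coefficient Stokes problem for $w=\dot\zeta\circ\bar\Phi^{-1}$. Here $\nabla w=\dot L+LB$ and $\dive w=\dot f_3+\tr(LB)$. The Fourier transform and (a) give
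\begin{equation}\label{stokes}
\|\nabla\dot\zeta\|+\|\pi\|\le W^{C_0}\big(\cE^{1/2}+\mathcal Y_0\big).
\end{equation}

\textbf{Bound on $L$.} We test with $\zeta$. Since $\mathsf T\bar\sH^T\in L^2$ is divergence-free and $\nabla\zeta\in L^2$, Plancherel's theorem gives $\int\mathsf T:L=0$. That is,
\begin{equation}\label{energy}
\frac12\frac{\mathrm d}{\mathrm dt}\|L\|^2+\lambda\int L\bar\Sigma:L
=-\int\mathcal Q(L)-\lambda\int d:L+\int\pi f_3+\int f_2\bar\sF^T:L,
\end{equation}
where
\[
\mathcal Q(L)=\big(LB+B(L^\sharp+L^{\sharp T})-\bar PL^{\sharp T}\big):L .
\]
By (d), $L\bar\Sigma:L\ge\theta|LD|^2$. This is the polymer tension. It controls $L^{11}$ and $L^{21}$ with the large weight $W$. Since $L^{22}=f_3-L^{11}$, we have
\[
|L-L^{12}E|\le C\big(W^{-1}|LD|+|f_3|\big).
\]
So the only dangerous part of $\mathcal Q$ is the coefficient of $(L^{12})^2$. Using $E^\sharp=-E$, we compute
\[
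\mathcal Q(E)=B^{22}-B^{11}=-2B^{11}.
\]
Neither the shear rate $B^{12}$ nor the pressure appears here. Therefore
\[
|\mathcal Q(L)|\le2|B^{11}||L|^2+C\theta^{-1}\big(W^{-1}|LD|+|f_3|\big)|L| .
\]
We also have $|d:L|=W^{-1}|m:DLD|\le|m||LD|$.

\textbf{Bound on $m$.} With $B'=D^{-1}BD$, the first equation in \eqref{lin} reads
\[
\dot m=B'm+mB'^T-\tfrac1Wm+(L^\sharp+L^{\sharp T})^\flat+W(\bar\sF f_1\bar\sF^T)^\flat .
\]
The entries of $(L^\sharp)^\flat$ are $W^{-2}L^{22}$, $-W^{-1}L^{12}$, $-W^{-1}L^{21}$ and $L^{11}$. Hence $|(L^\sharp)^\flat|\le W^{-1}|LD|$.

\textbf{Conclusion in $L^2$.} Adding these estimates and using \eqref{stokes}, we obtain
\[
\tfrac12\dot\cE+\frac{\kappa\theta}W\|LD\|^2\le C\|B'\|_{L^\infty}\cE+\frac{C(1+\kappa)}{\theta W}\|LD\|\,\cE^{1/2}+W^{C_0}\mathcal Y_0\big(\cE^{1/2}+\mathcal Y_0\big).
\]
Young's inequality gives
\[
\dot\cE\le\Big(C\|B'\|_{L^\infty}+\frac{C_\kappa}{\theta^3W}\Big)\cE+W^{C_0}\mathcal Y_0^2 .
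\]
The entries of $B'$ are $\pm B^{11}$, $W^{-1}B^{12}$ and $WB^{21}$. We use (c) and (d), with $\theta=\frac14$ for $s\ge s_0$. The integral over $[0,T]$ of the coefficient of $\cE$ is then at most $C_\kappa K\log W$, plus a constant independent of $W$. Gr\"onwall's inequality and \eqref{stokes} yield $\mathcal X_0\le W^{p_0}\mathcal Y_0$ for $W$ large, with $p_0=p_0(\kappa,K)$.

\textbf{Derivatives.} Apply $\p^\alpha$ to \eqref{lin}, with $|\alpha|=j\in\{1,2\}$, keeping the second equation in divergence form. The derivatives solve the same system. The new sources are $\p^\alpha f_i$ plus commutators with the coefficients. By (a), these commutators, and the time derivative of the one in the third equation, are bounded in $L^2$ by $W^{C_0}\mathcal X_{j-1}$. Hence $\mathcal X_j\le W^{p_0+C_0}(\mathcal Y_j+\mathcal X_{j-1})$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:err}]
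The space $H^2$ is an algebra. So (a) gives $\mathcal Y_2\le W^{C_0}(\mathcal X_2^2+W^{-M})$ as long as $\mathcal X_2\le1$. By Lemma~\ref{lem:lin},
\[
\mathcal X_2\le W^{p_2}\big(\mathcal X_2^2+W^{-M}\big),\qquad p_2=p_1+C_0 .
\]
The function $\mathcal X_2$ is continuous. At $t=0$, the pair $(\dot\zeta,\pi)$ solves the Stokes problem with source $-r_2$, so $\mathcal X_2(0)\lesssim W^{-M}$. If $M\ge2p_2+1$, a continuity argument gives $\mathcal X_2\le2W^{p_2-M}$ on the interval of existence within $[0,T]$.

Now $\nabla U\circ\Phi=\dot\sF\sH$ and $\Sigma\circ\Phi=\sF\Gamma\sF^T$, so the stated bound holds with $p=p_2+C_0+1$. It also bounds $\|\sigma\|_{H^2}$, and therefore the solution exists up to time $T$.
\end{proof}

\section{Late-Time Estimates}\label{sec:late}
We prove Proposition~\ref{prop:late}. In this section $S=I+tE$ and $X=x-ty$. Let
\[
c=S^{-1}\sigma S^{-T},\qquad v=S^{-1}u,\qquad Q_*=S^{-1}\Sigma_*S^{-T}>0 .
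\]
In the variables $(X,y)$ we have $\dive v=0$ and
\begin{equation}\label{lateeq}
\p_tc+\tfrac1Wc+\cL_vc=(\nabla v)Q_*+Q_*(\nabla v)^T=:\mathcal G .
\end{equation}
For $\xi=(k,\eta)$, put $\omega=\xi/|\xi|$ and $\xi_t=S^{-T}\xi$. Let $\mathbb P$ be the orthogonal projection onto $\xi_t^\perp$. Decompose
\[
\hat c\,\omega=c_1\omega+c_2,\qquad c_2\perp\omega .
\]
Since $Sc_2\perp\xi_t$, the Stokes equation gives
\[
\widehat{\nabla v}=-\lambda\frac{|\xi|^2}{|\xi_t|^2}\,(c_2+c_1\nu)\otimes\omega,\qquad \nu=S^{-1}\mathbb PS\omega\perp\omega .
\]
Consequently
\[
\hat{\mathcal G}\omega=-\lambda\frac{|\xi|^2}{|\xi_t|^2}(\omega\cdot Q_*\omega)(c_2+c_1\nu).
\]
The linear part of \eqref{lateeq} is thus triangular. The term $\mathcal G$ does not act on $c_1$. It damps $c_2$ and forces it through $c_1$. Also,
\[
|\widehat{\nabla v}|\lesssim\la t\ra^4|\hat c|,\qquad |\hat{\mathcal G}|\lesssim W\la t\ra^6(|c_1|+|c_2|),
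\]
and the same bound $W\la t\ra^6|c_1|$ holds for the forcing of $c_2$.

Let $z_1,z_2,z_3$ be the $L^2$ norms of $\la\xi\ra^2c_1$, $\la\xi\ra^2c_2$ and $\la\xi\ra^2\hat c$. By Lemma~\ref{lem:comm} and $\dive v=0$, the nonlinearity contributes at most $C\la t\ra^4z_3^2$ to the derivative of each of them. Hence
\begin{align*}
\dot z_1+W^{-1}z_1&\le C\la t\ra^4z_3^2,\\
\dot z_2+W^{-1}z_2&\le CW\la t\ra^6z_1+C\la t\ra^4z_3^2,\\
\dot z_3+W^{-1}z_3&\le CW\la t\ra^6(z_1+z_2)+C\la t\ra^4z_3^2 .
\end{align*}
We integrate these in turn and use $W\la t\ra^7\le W^8\la s\ra^7$. This gives
\[
e^sz_3(t)\le CW^{16}\la s\ra^{14}\Big(z_3(0)+\int_0^te^{\tau/W}\la\tau\ra^4z_3^2\dd\tau\Big).
\]
Assume that $z_3\le AW^{16}e^{-3s/4}z_3(0)$ on some interval. The integral is then at most $CA^2W^{37}z_3(0)^2$. If $A$ is large and $A^2W^{37}z_3(0)$ is small, the assumption improves, and so it holds for all times. Finally $\|\sigma\|_{H^2}\lesssim\la t\ra^4z_3$, which proves the proposition. \qed

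\appendix
\section{Properties of the Multipliers}
\begin{lemma}\label{lem:symb}
For $k\ne0$, the symbol $\mu=\la t-\eta/k\ra^{-2}$ of $\p_X^2\Delta_t^{-1}$ satisfies
\[
\frac1{2\la\eta\ra^2\la t\ra^2}\le\mu\le\frac{2\la\eta\ra^2}{\la t\ra^2},\qquad
|\p_t\mu|\lesssim\frac{\la\eta\ra^3}{\la t\ra^3},\qquad
\Big|\mu-\frac1{t^2}\Big|\lesssim\frac{\la\eta\ra^4}{t^3}\quad(t\ge1).
\]
\end{lemma}

\begin{proof}
Use $\la a+b\ra^2\le2\la a\ra^2\la b\ra^2$, the bound $|\p_t\mu|\le2\mu^{3/2}$, and the identity $\mu-t^{-2}=\mu t^{-2}\big(2t\eta/k-\la\eta/k\ra^2\big)$.
\end{proof}

\begin{lemma}\label{lem:comm}
Let $\Pi=\omega\otimes\omega$. Let $\mathsf M$ be one of the multipliers that send $\hat c$ to $\la\xi\ra^2\Pi\hat c\,\Pi$, to $\la\xi\ra^2(I-\Pi)\hat c\,\Pi$, or to $\la\xi\ra^2\hat c$. Then
\[
\|[\mathsf M,v\cdot\nabla]c\|_{L^2}\lesssim\|\nabla v\|_{H^2}\|c\|_{H^2}.
\]
\end{lemma}

\begin{proof}
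The symbol $\Pi$ is constant on the line $k=0$. If $\xi$ or $\xi'$ lies off this line, then $\max(|\xi|,|\xi'|)\ge1$. So in all cases $|\Pi(\xi)-\Pi(\xi')|\lesssim|\xi-\xi'|/\max(\la\xi\ra,\la\xi'\ra)$, and hence
\[
|\mathsf M(\xi)-\mathsf M(\xi')|\lesssim|\xi-\xi'|\big(\la\xi'\ra+|\xi-\xi'|\big).
\]
The Fourier transform of the commutator is therefore bounded by
\[
(|\xi||\hat v|)*(\la\xi\ra^2|\hat c|)+(|\xi|^2|\hat v|)*(|\xi||\hat c|).
\]
The first term is estimated by Young's inequality, and the second by $H^1\subset L^4$. If $v\notin L^2$, we first remove the frequencies $|\xi|<r$ and then let $r\to0$. This is allowed because constant fields commute with $\mathsf M$.
\end{proof}

\end{document}
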